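\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\bb}{\mathbf B}
\newcommand{\cc}{\mathbf C}
\newcommand{\kk}{\widehat k}
\newcommand{\lala}{\widehat\lambda}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator*{\ires}{iRes}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cone}{Cone}
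\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Todd}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title[The parabolic Verlinde formula for Higgs bundles]{The parabolic Verlinde formula for Higgs bundles: iterated residues for all simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a finite iterated residue formula for the equivariant Euler characteristics of line bundles, and of their tautological twists, on moduli spaces of strongly parabolic $G$-Higgs bundles. It holds for every simple simply connected group, in every genus, for any number of marked points, at every level and in every chamber. It contains the formula of Szenes and Trapeznikova for parabolic vector bundles. For Higgs bundles, such formulas were known for $SL_2$ and $SL_3$.
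\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Verlinde formula and Higgs bundles}
Let $C$ be a smooth complex projective curve of genus $g$. Denote by $\PP(c)$ the moduli space of rank-$r$ bundles on $C$ with trivial determinant and a full flag at one point, stable for a regular weight $c$. It carries line bundles $\LL(k;\lambda)$ indexed by a level $k$ and a weight $\lambda$. The main theorem of Szenes and Trapeznikova \cite[Theorem 4.8]{SzT} has two parts. Part I writes $\chi(\PP(c),\LL(k;\lambda))$ as a sum of $(r-1)!$ iterated residues. Part II says that the chambers of $\lambda/k$ and of $(\lambda+\rho)/(k+r)$ give the same value.

The space $\PP(c)$ is one component of the fixed locus of $\C^*$ acting on the moduli space $\HH(c)$ of strongly parabolic Higgs bundles. Its Hilbert polynomial is therefore one piece of the equivariant Euler characteristic $\chi_t(\HH(c),\LL(k;\lambda))$. Trapeznikova \cite{Tr2} recently found residue formulas for $\chi_t$ when $r=2$ or $3$ and $g\ge2$, by studying each type of fixed component separately.

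Our main result, Theorem \ref{main}, gives both parts of the theorem for Higgs bundles in all ranks. It holds, more generally, for every simple simply connected group and any number of marked points.

\subsection{The residue formula}\label{sec:introres}
We describe the result for $SL_r$ and one point. On the torus $z_1\cdots z_r=1$ put
\[
Y_i=z_i^{k+r}\prod_{j\ne i}\frac{1-tz_j/z_i}{1-tz_i/z_j},\qquad Y^\gamma=\prod_iY_i^{\gamma_i}\quad\Big(\gamma\in\Z^r,\ \sum_i\gamma_i=0\Big).
\]
Let $\Hess$ be the Jacobian determinant of $\log Y$, normalized as in \S\ref{sec:main}, and set
\[
\Omega=\frac{z^\lambda\,\Hess^g}{\big((1-t)^{r-1}\prod_{i\ne j}(1-z_i/z_j)(1-tz_i/z_j)\big)^{g-1}\prod_{i<j}(1-z_j/z_i)(1-tz_i/z_j)}.
\]
Modulo the center, the vertices $a$ of the arrangement $z_i/z_j\in\{1,t,t^{-1}\}$ correspond to the ordered partitions of $\{1,\dots,r\}$. The formula reads
\begin{equation}\label{eq:intro}
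\chi_t(\HH(c),\LL(k;\lambda))=\sum_a\ \sum_{\bb}\ \ires_{\bb}\Big[\Omega\cdot\!\!\sum_{\gamma+c\in\Cone(\bb)}\!\!Y^\gamma\Big],
\end{equation}
where $\bb$ runs over the no-broken-circuit bases of the arrangement at $a$. In the directions of the roots with $a_i=a_j$, the last sum is a geometric series, which is replaced by its value. In the other directions it is cut off at an explicit bound. The terms with central $a$, at $t=0$, give the formula of \cite{SzT}.

\subsection{Wall-crossings and the symmetry argument}
Each vertex $a$ corresponds to a union of fixed components. These are moduli spaces of pairs, consisting of a bundle for the centralizer of $a$ and a section of an associated vector bundle. We prove a residue formula for all such spaces at once, by induction on the rank. The induction shows that the two sides of the formula have the same wall-crossing terms, so their difference does not depend on the weights.

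If the associated vector bundle is nonzero, the weights can be moved to a chamber where both sides vanish. If it is zero, an affine Weyl symmetry forces the difference to vanish.

The main difficulty is that the denominators $1-Y^\beta$ have zeros outside the arrangement, so the usual calculus of diagonal bases does not apply to \eqref{eq:intro}. We deduce from the geometry in lower rank that the extra poles cancel in suitable partial sums (Corollary \ref{cor:poly} and Proposition \ref{prop:wcres}).

\subsection{Contents of the paper}
We introduce the moduli spaces in \S\ref{sec:higgs} and state the main theorem in \S\ref{sec:res}. In \S\ref{sec:local} we formulate the local formula, Theorem \ref{local}, which treats one fixed component. The wall-crossing terms of its two sides are computed in \S\ref{sec:wcres} and \S\ref{sec:master}. In \S\ref{sec:weyl} we prove the local formula and deduce part I of the main theorem. Part II is proved in \S\ref{sec:QR}.

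\subsection{Historical remarks}
The equivariant Verlinde formula was proposed by Gukov and Pei \cite{GuP}. It was proved by Andersen, Gukov and Pei \cite{AGP} and by Halpern-Leistner \cite{HL}, using the index theorem of Teleman and Woodward \cite{TW}. It gives the index on the stack of all Higgs bundles, and on the moduli space polarized by the line bundle in question, as a sum over the solutions of the Bethe equations $Y^\gamma=1$. These solutions depend on $k$ and are known only implicitly. Contour integral expressions for such indices appear in physics \cite{MNS,BZ}. A recursive formula for moduli of pairs was given by Halpern-Leistner and Fernandez Herrero \cite{HLH}.

Residue formulas for Higgs bundles were proved in rank 2 by Chiarello, Hausel and Szenes \cite{CHS}. The work closest to ours is \cite{Tr2}. For $r\le3$, it already contains the arrangement above, the correspondence between its vertices and the types of fixed points, the expansion in geometric series, and twists by one tautological class.

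The plan of comparing wall-crossings and concluding by symmetry is taken from \cite{SzT}, as is the use of a second marked point. Diagonal bases are due to Szenes \cite{Sz}, and master spaces to Thaddeus \cite{Th}. The generating functions and the fibration attached to the affine root follow \cite{TW}. When there is no Higgs field, our local formula is a form of known results on intersection numbers \cite{JK,Me,Tr1,Mo}. We include that case in the proof because the induction needs it over a general coefficient field.

\section{Parabolic Higgs bundles}\label{sec:higgs}

\subsection{Definitions}
We use the following notation.
\begin{itemize}
\item $G$ is a simple simply connected complex group with maximal torus $T$, roots $\Phi$, Weyl group $W$, Weyl vector $\rho$ and dual Coxeter number $h$.
\item $\Lambda$ is the cocharacter lattice of $T$, and $\ft=\Lambda\otimes\Q$. We identify $\ft$ with $\ft^*$ by the invariant inner product for which $\sum_{\alpha>0}\alpha(x)\alpha(y)=h\,(x,y)$. Then $\Lambda$ lies in the weight lattice $\Lambda^*$.
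\item $p_1,\dots,p_n\in C$ are distinct points, $n\ge1$, and $D=\sum p_i$. The canonical bundle is $K$, and $\kappa=\deg K(D)=2g-2+n$. Projections along $C$ are denoted by $\pi$.
\end{itemize}
The next definition covers both Higgs bundles and their fixed components.

\begin{definition}
A \emph{datum} consists of a connected reductive group $T\subset H\subset G$, an $H$-submodule $V\subset\fg$, Borel subgroups $T\subset B_i\subset H$ and $B_i$-stable subspaces $V_i\subset V$ for $1\le i\le n$, and a coset $\delta\subset\Lambda$ of the coroot lattice of $H$.

A \emph{pair} for this datum is an $H$-bundle $E$ of degree $-\delta\in\pi_1(H)$, with a $B_i$-reduction (a \emph{flag}) at each $p_i$, together with a section $\varphi$ of $E(V)\otimes K(D)$ whose value at $p_i$ lies in $V_i$.
\end{definition}

Let $\Phi_H$ be the set of roots of $H$ and $\Phi_V$ the set of nonzero weights of $V$. Their span is denoted by $\fa\subset\ft$, and $\ell=\dim\fa$ is the \emph{rank} of the datum. We only use two kinds of data.
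\begin{itemize}
\item The \emph{Higgs datum} has $H=G$, $V=\fg$ and $\delta=\Lambda$. Each $B_i$ is the Borel subgroup of the negative roots, and $V_i$ is its nilradical. Its pairs are the strongly parabolic Higgs bundles.
\item A datum is \emph{graded} if some $v\in\fa$ is central in $\fh$ and acts on $V$ as the identity. We allow $V=0$, in which case $v=0$.
\end{itemize}

A \emph{weight} is a tuple $c\in\ft^n$ with $\delta+\sum c_i\subset\fa$. It is \emph{admissible} if each $c_i$ lies in the alcove
\[
\Delta_i=\{x\in\ft\mid -1<\alpha(x)<0\text{ for all roots $\alpha$ of }B_i\}.
\]
Put $\WW_H=\{w\in W_H^n\mid w_1=1\}$, and write $c_w=\sum_iw_ic_i$ for $w\in\WW_H$.

For $\xi\in\ft$, let $P_\xi\subset H$ be the parabolic subgroup with Lie algebra $\fh_{\xi\ge0}$. A \emph{reduction of type $\xi$} of a pair is a $P_\xi$-reduction of $E$ for which $\varphi$ takes values in $V_{\xi\ge0}$. Represent its degree by $-\gamma$ with $\gamma\in\delta$, and let $(P_\xi,w_iB_iw_i^{-1})$ be its position relative to the flag at $p_i$. Replacing $\xi$ by a Weyl conjugate, we always assume $w_1=1$. The pair is \emph{$c$-semistable} if
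\begin{equation}\label{eq:stab}
(\xi,\gamma+c_w)\ge0\quad\text{for all reductions.}
\end{equation}
For $SL_r$ these are the sign conventions of \cite{SzT}.

\subsection{Walls and chambers}
Call $\xi\in\fa\setminus\{0\}$ an \emph{edge} if its orthogonal complement in $\fa$ is spanned by elements of $\Phi_H\cup\Phi_V$. The \emph{walls} are the hyperplanes
\[
\{c\mid(\xi,\gamma+c_w)=0\},\qquad \xi\text{ an edge},\ \gamma\in\delta,\ w\in\WW_H.
\]
They form a locally finite family. A wall determines $\xi$ up to a scalar, and then also the vectors $w_i^{-1}\xi$. A weight lying on no wall is \emph{regular}.

It is enough to test \eqref{eq:stab} on edges. Indeed, the component of $\xi$ orthogonal to $\fa$ plays no role. Any $\xi\in\fa$ is a nonnegative combination of the edges of the closed face of the arrangement containing it, and a reduction of type $\xi$ induces reductions of all these types. Hence semistability depends only on the position of $c$ relative to the walls.

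\subsection{The moduli spaces}
Let $H'\subset H$ be the connected normal subgroup with Lie algebra $[\fh,\fh]+\fa_\C$. A \emph{framing} of a pair is a trivialization of the $H/H'$-torsor $E_{p_1}/H'$. For admissible $c$, let $M(c)$ be the stack of framed $c$-semistable pairs. The framing is vacuous if $\fa=\ft$. Deformations of pairs are governed by
\[
\TT=\pi_!\big(E(V)\otimes K\big)-\pi_!E(\fh)+\sum_iE_{p_i}(V_i\oplus\fh/\mathfrak b_i).
\]
Since $M(c)$ is a space of sections over a smooth stack, it has the usual perfect obstruction theory. Its virtual tangent class is $\TT$ plus a trivial bundle.

We use the following result on pairs without flags and weights, with $K(D)$ replaced by any line bundle \cite[\S2.8]{Sch}, \cite[Theorem 1.2]{HLH}. An unstable pair has a canonical (Harder--Narasimhan) destabilizing reduction. The semistable pairs of a given degree form a stack of finite type, which has a good moduli space proper over the Hitchin base. For a graded datum, $V$ has no nonconstant invariants and this base is a point.

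\begin{proposition}\label{prop:moduli}
Let $c$ be an admissible weight for a graded datum.
\begin{enumerate}
\item Unstable pairs have canonical destabilizing reductions, and $M(c)$ has a proper good moduli space.
\item If $c$ is regular, then $M(c)$ is a proper Deligne--Mumford stack. If $c$ lies on exactly one wall, then its automorphism groups are diagonalizable of dimension at most $1$.
\end{enumerate}
The same holds for the Higgs datum, with properness understood over the Hitchin base.
\end{proposition}

\begin{proof}
(1) Choose a Galois cover $\widetilde C\to C$ with group $\Gamma$ whose ramification index $N_i$ over $p_i$ satisfies $N_ic_i\in\Lambda$. Pulling $E$ back and modifying it over $p_i$ by the cocharacter $N_ic_i$ gives a $\Gamma$-equivariant bundle $\widetilde E$ (cf. \cite{BS}). This defines a finite morphism to the stack of equivariant bundles, because the Iwahori subgroup has finite index in the stabilizer of $c_i$ in the loop group. The field $\varphi$ becomes an invariant section of $\widetilde E(V)$ twisted by the pull-back of $K(mD)$, for $m\gg0$, subject to closed conditions.

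Reductions of the pair correspond to invariant reductions on $\widetilde C$, and the line bundle attached to the character $\xi$ of $P_\xi$ has degree $-|\Gamma|\,(\xi,\gamma+c_w)$. The canonical reduction on $\widetilde C$ is invariant, so the two notions of semistability agree. Our semistable stack is thus finite over the $\Gamma$-fixed stack of a semistable stack $\widetilde M$ on $\widetilde C$.

The fixed stack is affine over $\widetilde M$, so it has a good moduli space \cite{Al}. This space is finite over the good moduli space of $\widetilde M$: on the \'etale charts of \cite{AHR}, this is Luna's theorem \cite{Lu} that $X^S/\!/N_R(S)\to X/\!/R$ is finite for reductive groups $S\subset R$ and affine $X$. Finally, the torus $\exp(\fa^\perp_\C)$ acts by automorphisms on every pair and is isogenous to $H/H'$. Hence the framing changes the good moduli space by a finite map.

(2) The automorphism group of a closed point is reductive, and every other automorphism group embeds in one of these \cite{AHR}. Evaluation at $p_1$ maps such a group to $B_1\cap H'$ with unipotent kernel. So it embeds in $B_1\cap H'$ and is diagonalizable.

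Its identity component $S$ gives a reduction of the pair to the centralizer of $S$, with $\varphi\in V^S$. The common kernel in $\fa$ of those elements of $\Phi_H\cup\Phi_V$ that vanish on $S$ also acts by automorphisms, so it is the rational Lie algebra of $S$. In particular, this Lie algebra is spanned by edges. Applying \eqref{eq:stab} to these edges with both signs, we see that $c$ lies on at least $\dim S$ walls.
\end{proof}

\subsection{Line bundles and Euler characteristics}
For the Higgs datum and a regular admissible $c$, we write $\HH(c)=M(c)$, and $\PP(c)\subset\HH(c)$ is the locus $\varphi=0$. The stack $\HH(c)$ is smooth, since obstructions are dual to infinitesimal automorphisms \cite{BR}.

For $k\in\Z$ and $\lambda\in(\Lambda^*)^n$ set
\[
\LL(k;\lambda)=\LL^k\otimes\bigotimes_iE_{p_i}(\lambda_i),
\]
where $\LL$ is the positive generator of the Picard group of the stack of $G$-bundles. Its first Chern class is $-\frac12\int_C(E,E)$, where $(E,E)$ is the characteristic class given by the inner product. Given representations $U_1,\dots,U_m$ of $G$ and formal variables $\varepsilon_j$, we collect all tautological twists in the generating function
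\[
\VV=\LL(k;\lambda)\otimes\exp\Big(\sum_j\varepsilon_j\,\pi_!\big(E(U_j)\otimes K^{1/2}\big)\Big).
\]

The group $\C^*$ scales $\varphi$. Let $\chi_t(\HH(c),\VV)$ be the character of the cohomology, with linear functions of $\varphi$ having weight $t$. Each coefficient in $\varepsilon$ is the expansion of a rational function of $t$, so we lose nothing by fixing a \emph{transcendental} number $t$ with $0<|t|<1$.

Let $\HH^t$ be the stack of points of $\HH(c)$ equipped with an automorphism $\mathbf a$ of the parabolic bundle such that $\mathrm{Ad}(\mathbf a)\varphi=t\varphi$. Localization and the Riemann--Roch theorem for Deligne--Mumford stacks \cite{To,EG} give the Lefschetz formula
\begin{equation}\label{eq:lef}
\chi_t(\HH(c),\VV)=\int_{\HH^t}\frac{\ch_t(\VV)\,\Td(\HH^t)}{\ch_t(\Lambda_{-1}N^*)}.
\end{equation}
Here $N$ is the normal bundle, and $\ch_t$ multiplies the Chern character of each eigenbundle by its eigenvalue. As in \cite{Tr2}, one may also take the localization formula as the definition of $\chi_t$.

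\section{The residue formula and the main result}\label{sec:res}

\subsection{Diagonal bases}
Let $\KK\supset\C$ be a field. Let $\fa$ be a rational Euclidean space of dimension $\ell$ with a volume element $dx$, and let $\A$ be a totally ordered finite set of pairwise non-proportional linear forms spanning $\fa^*$. Denote by $\DD(\A)$ the set of \emph{no-broken-circuit bases}: these are the bases $\bb=(\beta_1<\dots<\beta_\ell)$ in which each $\beta_j$ is the smallest element of $\A\cap\mathrm{span}(\beta_j,\dots,\beta_\ell)$.

For $f$ in the fraction field of $\KK[[\fa]]$ put
\[
\ires_\bb f=\Big|\frac{dx}{d\beta_1\cdots d\beta_\ell}\Big|\ \res_{\beta_1=0}\cdots\res_{\beta_\ell=0}f\,d\beta_\ell\cdots d\beta_1,
\]
where the residue in $\beta_\ell$ is taken first. This functional depends only on the flag and the orientation defined by $\bb$, and may be computed in any linear coordinates adapted to them.

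A \emph{flat} $X$ is an intersection of kernels of elements of $\A$. Let $\A_X$ be the set of elements vanishing on $X$, and let $X^\perp$ be the orthogonal complement of $X$ in $\fa$. Set
\[
\OO_X=\KK[[X]]\big[\beta^{-1}:\beta\in\A\setminus\A_X\big],\qquad\KK_X=\mathrm{Frac}\,\OO_X.
\]
We write points of $\fa$ as $x+y$ with $x\in X^\perp$ and $y\in X$. For $\bb'\in\DD(\A_X)$, the symbol $\ires_{\bb'}f\in\KK_X$ means the residue in $x$. The volume elements of $X^\perp$ and $X$ are chosen with product $dx$. For the space $\fa$ of a datum, those of $\fa$ and $X^\perp$ are normalized by their intersections with $\Lambda$. If $X=\Q\xi$ is a line, we use the subscript $\xi$ instead of $X$, and $\res_\xi$ is the residue in $y$, oriented by $\xi$.

\begin{lemma}\label{lem:dual}
Let $\Q\xi$ be a flat, $\bb'\in\DD(\A_\xi)$ and $f\in\OO_\fa$. Then
\[
\sum_{\beta:\ \bb'\cup\beta\in\DD(\A)}\sgn\beta(\xi)\,\ires_{\bb'\cup\beta}f=\res_\xi\ires_{\bb'}f.
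\]
\end{lemma}

\begin{proof}
Write $f_\bb=\prod_{\beta\in\bb}\beta^{-1}$. By \cite{Sz,BV}, the space $\OO_\fa$ is spanned by partial derivatives and the fractions $f_\bb$ with $\bb\in\DD(\A)$; moreover, $\ires_{\bb}f_{\bb''}=0$ for distinct $\bb,\bb''\in\DD(\A)$. Iterated residues kill derivatives, so we may take $f=f_\bb$.

If fewer than $\ell-1$ elements of $\bb$ vanish on $\xi$, both sides are zero, the right one for degree reasons. Otherwise these elements form a member of $\DD(\A_\xi)$. Both sides then vanish unless $\bb=\bb'\cup\beta$, in which case both equal $\sgn\beta(\xi)\,|dx/d\beta_1\cdots d\beta_\ell|$.
\end{proof}

\subsection{The main theorem}\label{sec:main}
Put $\kk=k+h$, $\lala_i=\lambda_i+\rho$ and $\tau=\sum_j\varepsilon_j\mathrm{tr}_{U_j}$. We work over $\KK=\mathrm{Frac}\,\C[[\varepsilon]]$. For $\gamma\in\Lambda$, let $\partial_\gamma$ be the derivation $z^\mu\mapsto\mu(\gamma)z^\mu$ of functions on $T$. Define
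\[
Y^\gamma=z^{\kk\gamma}\,e^{-\partial_\gamma\tau}\prod_{\alpha\in\Phi}(1-tz^{-\alpha})^{\alpha(\gamma)},\qquad\Hess=\det\big(\partial_{\gamma_i}\log Y^{\gamma_j}\big),
\]
where $(\gamma_i)$ is a basis of $\Lambda$. For $w\in\WW_G$ let
\[
\Omega_w=\frac{\Hess^g}{\big((1-t)^{\dim T}\prod_{\alpha\in\Phi}(1-z^\alpha)(1-tz^\alpha)\big)^{g-1}}\ \prod_{i=1}^n\frac{z^{w_i\lambda_i}}{\prod_{\alpha>0}(1-z^{-w_i\alpha})(1-tz^{w_i\alpha})}.
\]
For $a\in T$ consider
\[
\A(a)=\{\alpha\in\Phi\mid a^\alpha=t\}\ \sqcup\ \{\alpha>0\mid a^\alpha=1\},
\]
with any total order in which \emph{the first set precedes the second}. We call $a$ a \emph{vertex} if $\A(a)$ spans $\ft$. There are finitely many vertices. Each has the form $a=\zeta t^{v_a}$, with $\zeta$ of finite order and a unique $v_a\in\ft$.

For $\bb\in\DD(\A(a))$ and $\eta\in\ft$ put
\[
\Ber_{a,\bb}(\eta)=\frac{\sum_\gamma Y^\gamma}{\prod_{\beta\in\bb,\ a^\beta=1}(1-Y^{\beta^\vee})},
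\]
where the sum runs over the finitely many $\gamma\in\Lambda$ with
\begin{equation}\label{eq:range}
\gamma+\eta\in\sum_{\beta\in\bb,\ a^\beta=t}\Q_{\ge0}\,\beta+\sum_{\beta\in\bb,\ a^\beta=1}[0,1)\,\beta^\vee,\qquad(v_a,\gamma+\eta)\le\kappa\,(v_a,v_a).
\end{equation}

\begin{theorem}\label{main}
Assume $\kappa=2g-2+n>0$. Let $c$ and $c'$ be regular admissible weights for the Higgs datum, and let $k\in\Z$ and $\lambda\in(\Lambda^*)^n$ be arbitrary.

\smallskip\noindent\textup{(I.)} We have
\[
\chi_t(\HH(c),\VV)=\sum_{a\ \mathrm{vertex}}\ \sum_{\bb\in\DD(\A(a))}\ \sum_{w\in\WW_G}\ires_\bb\Big[\big(\Omega_w\cdot\Ber_{a,\bb}(c_w)\big)(ae^x)\Big].
\]
The terms with $v_a=0$ add up to $\sum_{j\ge0}t^j\chi(\PP(c),\VV\otimes\mathrm{Sym}^jT\PP(c))$.

\smallskip\noindent\textup{(II.)} Suppose that every wall $(\xi,\gamma+c_w)=0$ separating $c$ from $c'$ satisfies
\begin{equation}\label{eq:window}
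|(\xi,k\gamma+\lambda_w)|<\kappa\sum_{\alpha>0}|\alpha(\xi)|.
\end{equation}
Then $\chi_t(\HH(c),\LL(k;\lambda))=\chi_t(\HH(c'),\LL(k;\lambda))$. In particular, for $g\ge1$ and $k>0$, all chambers whose closures contain $\lambda/k$ or $\lala/\kk$ give the same value.
\end{theorem}

\begin{example}
Let $G=SL_r$, $n=1$, $k>0$ and $\lambda\in\Lambda$. Each $\ires_\bb$ contains the factor $1/r$, which cancels the sum over the $r$ central translates of a vertex. Consider the terms with $v_a=0$ and set $t=0$, $\varepsilon=0$. Then $\Hess=r\kk^{r-1}$, and in the notation of \cite{SzT} the only solution of \eqref{eq:range} is $\gamma=-[c]_\bb$. We obtain
\[
\chi(\PP(c),\LL(k;\lambda))=\sum_\bb\res_{\beta_1=0}\cdots\res_{\beta_{r-1}=0}\frac{(-1)^{\binom r2(g-1)}\,(r\kk^{r-1})^g\,e^{(\lala-\kk[c]_\bb,\,x)}\,d\beta}{\prod_{\alpha>0}\big(2\sinh\frac\alpha2\big)^{2g-1}\prod_j(1-e^{\kk\beta_j})}.
\]
After the substitution $x\mapsto x/\kk$, this is part I of \cite[Theorem 4.8]{SzT}.
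\end{example}

\begin{example}
For $G=SL_2$ and $n=1$, the vertices lie over $y=z^\alpha\in\{1,t,t^{-1}\}$, and we recover \cite[Theorem 1.1]{Tr2}, where our $t$ is called $t^{-1}$. As a check, take $g=1$ and $k=\lambda=0$. Then
\[
Y^{\alpha^\vee}=\Big(\frac{y-t}{1-ty}\Big)^2,\qquad\Omega=\frac{4y^2(1-t^2)}{(y-1)(y-t)(1-ty)^2},
\]
and the formula gives
\[
\res_{y=1}\frac{\Omega}{1-Y^{\alpha^\vee}}\frac{dy}y+\res_{y=t}\Omega\,\frac{dy}y=\frac{1+t}{(1-t)^2}-\frac{4t}{(1-t)(1-t^2)}=\frac1{1+t}.
\]
Here the moduli space is the minimal resolution of $T^*C/\pm1$. The two terms are the contributions of its fixed $\mathbb P^1$ and of its four isolated fixed points.
\end{example}

\section{The local formula}\label{sec:local}

From here through \S\ref{sec:prooflocal} we work with a graded datum. We put $\A=\Phi_V\sqcup\Phi_H^+$, for any choice of positive roots and any order in which $\Phi_V$ comes first. Since $v$ takes the value $1$ on $\Phi_V$ and $0$ on $\Phi_H$, no two elements of $\A$ are proportional, and no element of $\Phi_V$ lies in the span of $\Phi_H$.

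\subsection{Exponential classes}
Let $x_i\in H^2\otimes\ft$ be the Chern class of the $T$-bundle given by the flag at $p_i$. An \emph{exponential class} over $\KK$ is a cohomology class on the stack of pairs of the form
\[
F=\exp\Big(-\int_CQ(E)\Big)\,\Psi(x_1,\dots,x_n),
\]
where $Q\in\KK[[\ft]]^{W_H}$ has order at least 2 and $\Psi\in\KK[[\ft^n]]$. We regard $Q$ and $\Psi$ as part of the data of $F$.

Products of exponential classes are exponential. So is every multiplicative class $\psi(\pi_!(E(U)\otimes A))$ with $\psi(0)\ne0$, where $U$ is a representation of $H$ and $A$ is a line bundle on $C$. Indeed, by Grothendieck--Riemann--Roch it has the above form with $Q=-\sum_\mu\int_0^{\mu}\log(\psi/\psi(0))$, the sum running over the weights of $U$.

Let $J\times BT$ be the stack of $T$-bundles of degree $-\gamma$, where $J$ is a product of Jacobians, and let $x$ be the equivariant parameter. We recall the standard computation on this stack (cf. \cite{JK,TW}). A symmetric bilinear form $b$ on $\ft$ defines a class $\omega(b)\in H^2(J)$, linear in $b$, with $\int_Je^{\omega(b)}=\det(b)^g$; determinants are taken in a basis of $\Lambda$. One has
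\begin{equation}\label{eq:jac}
\begin{aligned}
-\int_CQ(E)&=\partial_\gamma Q(x)+\omega(Q''(x)),\\
\psi\big(\pi_!(E(\mu)\otimes A)\big)&=\psi(\mu(x))^{\deg A+1-g-\mu(\gamma)}\exp\big(-(\log\psi)'(\mu(x))\,\omega(\mu\otimes\mu)\big).
\end{aligned}
\end{equation}
For $\mu\ne0$, the second formula also holds for $\psi(u)=u$, that is, for the equivariant Euler class $\Eu$.

For $\gamma\in\delta$ and $w\in\WW_H$, a $T$-bundle of degree $-\gamma$ defines a pair with $\varphi=0$ and flags $w_iB_iw_i^{-1}$. Let $\TT^{\mathrm{mov}}$ be the part of $\TT$ of nonzero $T$-weight. By \eqref{eq:jac},
\begin{equation}\label{eq:abel}
\int_J\frac F{\Eu(\TT^{\mathrm{mov}})}=f_w(x)\,Y^\gamma(x),
\end{equation}
where now
\[
Y^\gamma=(-1)^{2\rho_H(\gamma)}\,e^{\partial_\gamma Q}\prod_{\mu\in\Phi_V}\mu^{\mu(\gamma)}
\]
is the factor through which the integrand depends on $\gamma$, and
\[
f_w=\det\Big(Q''+\sum_{\mu\in\Phi_V}\frac{\mu\otimes\mu}\mu\Big)^g\prod_{\beta\in\Phi_V\cup\Phi_H}\beta^{1-g}\cdot\frac{\Psi(w_1^{-1}x,\dots,w_n^{-1}x)}{\prod_i\epsilon_i(w_i^{-1}x)}.
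\]
Here $\epsilon_i$ is the product of the weights of $V_i\oplus\fh/\mathfrak b_i$. We restrict these functions to $\fa$.

Let $\beta\in\Phi_H$. On $\ker\beta$ we have $\partial_{\beta^\vee}Q=0$, and the factors of $Y^{\beta^\vee}$ belonging to $\mu$ and $s_\beta\mu$ cancel. Therefore
\[
1-Y^{\beta^\vee}=\beta\,u_\beta,\qquad u_\beta\in\KK[[\fa]][\mu^{-1}:\mu\in\Phi_V].
\]
A \emph{root flat} is a flat cut out by elements of $\Phi_H$. Every root flat contains $v$. We call $F$ \emph{nondegenerate} if no $u_\beta$ vanishes identically on the smallest root flat. Then no $u_\beta$ vanishes identically on any root flat.

\subsection{The statement}
For $\bb\in\DD(\A)$ and $\eta$ with $\delta+\eta\subset\fa$, consider the formal sum of the $Y^\gamma$ over all $\gamma\in\delta$ with $\gamma+\eta\in\Cone(\bb)$. Since $(v,\gamma)$ is constant on $\delta$, this sum becomes finite after multiplication by $\prod_{\beta\in\bb\cap\Phi_H}(1-Y^{\beta^\vee})$. Let $\Ber^\delta_\bb(\eta)$ be the finite sum divided by this product. Set
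\[
I^c(F)=\int_{[M(c)]^{\mathrm{vir}}}F,\qquad R^c(F)=\sum_{w\in\WW_H}\ \sum_{\bb\in\DD(\A)}\ires_\bb\big[f_w\,\Ber^\delta_\bb(c_w)\big].
\]
The second expression is defined for all regular weights, admissible or not, and is constant on chambers.

\begin{theorem}\label{local}
For every graded datum, every regular admissible weight $c$, and every nondegenerate exponential class $F$ over any field $\KK\supset\C$, we have $I^c(F)=R^c(F)$.
\end{theorem}

We prove this by induction on the rank, for all $n\ge1$ and all $\KK$ simultaneously.

\subsection{Restriction to a flat}
Let $X$ be a flat of $\A$. Denote by $H_X$ its centralizer in $H$ and by $V_X\subset V$ the subspace it annihilates. Given $w\in\WW_H$ and a coset $\delta'\subset\delta$ of the coroot lattice of $H_X$, we obtain a graded datum
\[
(H_X,\ V_X,\ w_iB_iw_i^{-1}\cap H_X,\ w_iV_i\cap V_X,\ \delta'),
\]
which we denote by $(X,w,\delta')$. Its space $\fa$ is $X^\perp$ and its arrangement is $\A_X$. Its pairs induce pairs for the original datum, on which the torus $\exp X_\C$ acts by automorphisms. Working equivariantly with parameter $y\in X$, we set
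\[
F_X=F/\Eu(\text{part of $\TT$ of nonzero $X$-weight}).
\]

\begin{lemma}\label{lem:flat}
The class $F_X$ is exponential over $\KK_X$, and the coefficients of its series $Q$ and $\Psi$ lie in $\OO_X$. Its functions \eqref{eq:abel} are $(f_{w'w}Y^\gamma)(x+y)$, for $w'\in\WW_{H_X}$ and $\gamma\in\delta'$, and its functions $u_\beta$ are $u_\beta(x+y)$. If $F$ is nondegenerate, so is $F_X$.
\end{lemma}

\begin{proof}
Equivariantly, $Q(x)$ is replaced by $Q(x+y)$. The part of $Q(x+y)$ that is linear in $x$ contributes the scalar $e^{\partial_\gamma Q(y)}\in\KK[[X]]$, which is constant for $\gamma\in\delta'$. The inverse Euler class is a product of multiplicative classes with $\psi(u)=(\beta(y)+u)^{\pm1}$, where $\pm\beta\in\A\setminus\A_X$. This proves the first claim. The second follows from the multiplicativity of the Euler class in \eqref{eq:abel}. For the third, note that the sum of $X$ and the smallest root flat of the new datum is a root flat of the old one.
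\end{proof}

\section{Wall-crossing in the residue formula}\label{sec:wcres}

Let $c^0$ be a weight lying on exactly one wall, given by an edge $\xi$ and an element $w^0\in\WW_H$. Let $c^\pm$ be nearby regular weights on its two sides, with $(\xi,c^+_{w^0})>(\xi,c^-_{w^0})$. The elements $w$ that define this wall form the coset $\WW_{H_\xi}w^0$.

Below, $\delta'$ runs over the cosets of the coroot lattice of $H_\xi$ in $\delta$ with $(\xi,\delta'+c^0_{w^0})=0$. For each of them, $(w_i^0c_i^0)_i$ is a regular weight of the datum $(\Q\xi,w^0,\delta')$. We denote the corresponding functionals by $I_{\delta'}$ and $R_{\delta'}$.

The function $\Ber^\delta_\bb(c_w)$ can jump across the wall only if $w\in\WW_{H_\xi}w^0$ and $\bb=\bb'\cup\beta$ with $\bb'\in\DD(\A_\xi)$. In that case
\begin{equation}\label{eq:jump}
\Ber^\delta_\bb(c^+_w)-\Ber^\delta_\bb(c^-_w)=\sgn\beta(\xi)\sum_{\delta'}\Ber^{\delta'}_{\bb'}(c^0_w),
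\end{equation}
and the sum is finite. To see this, compare the sets of lattice points, and multiply the resulting identity of formal sums by the denominator of $\Ber^\delta_\bb$.

\subsection{The case $V=0$}
In this case the $u_\beta$ of a nondegenerate class are units, so $\Ber_\bb^\delta(\eta)\in\OO_\fa$. The next lemma is a version of the invariance theorem of \cite{Sz}.

\begin{lemma}\label{lem:order}
Let $V=0$ and $f\in\OO_\fa$, and assume that $\delta+\eta$ meets no hyperplane of $\fa$ spanned by roots of $H$. Then $\sum_\bb\ires_\bb[f\Ber^\delta_\bb(\eta)]$ does not depend on the choice of positive roots or on their order.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $d^\eta(f)$ be the difference of the sums for two choices. By \eqref{eq:jump} and Lemma \ref{lem:dual}, each jump of $d^\eta(f)$ is the residue $\res_\xi$ of such differences in rank $\ell-1$ over $\KK_\xi$. So $d^\eta(f)$ does not depend on $\eta$. Comparing $\eta$ with $\eta-\beta^\vee$ gives $d^\eta((1-Y^{\beta^\vee})f)=0$ for all $f$. Since $1-Y^{\beta^\vee}$ is invertible in $\OO_\fa$, we get $d^\eta=0$.
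\end{proof}

Fix $Q$ and $c_2,\dots,c_n$, and write $R^{c_1}(\Psi)$ for $R^c(F)$. Let $W_H$ act on $\Psi$ through the variable $x_1$. For $\sigma\in W_H$ and $\gamma$ in the coroot lattice of $H$,
\begin{equation}\label{eq:sym}
R^{\sigma c_1}(\sigma\Psi)=\sgn(\sigma)\,R^{c_1}(\Psi),\qquad R^{c_1+\gamma}\big(e^{\partial_\gamma Q(x_1)}\Psi\big)=R^{c_1}(\Psi).
\end{equation}
The first identity follows from Lemma \ref{lem:order} by substituting $\sigma x$ for $x$ and $\sigma w_i$ for $w_i$, $i\ge2$; the sign comes from $\epsilon_1$. The second is a shift of the summation variable.

\begin{corollary}\label{cor:poly}
Suppose that Theorem \ref{local} holds for a datum with $V=0$. Let $c$ be a regular weight with $c_i\in\Delta_i$ for $i\ge2$, and let $F$ be nondegenerate. Then $R^c(F)$ lies in the $\Q$-algebra generated by the coefficients of $Q$ and $\Psi$.
\end{corollary}

\begin{proof}
Perturb $c_1$ off the affine root hyperplanes, and move it into $\Delta_1$ by \eqref{eq:sym}. The coefficients of the new $\Psi$ lie in the same algebra. Now $R^c(F)=I^c(F)$, and for $I^c(F)$ the claim is clear.
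\end{proof}

Thus, although the individual terms of $R^c(F)$ have powers of the $u_\beta(0)$ in their denominators, their sum does not.

\subsection{The general case}

\begin{proposition}\label{prop:wcres}
Assume Theorem \ref{local} in ranks less than $\ell$. If $c^0$ is admissible and $F$ is nondegenerate, then
\[
R^{c^+}(F)-R^{c^-}(F)=\sum_{\delta'}\res_\xi R_{\delta'}(F_\xi).
\]
\end{proposition}

\begin{proof}
Fix $\delta'$. For $\bb'\in\DD(\A_\xi)$ put $\phi_{\bb'}=\sum_{w\in\WW_{H_\xi}w^0}f_w\Ber^{\delta'}_{\bb'}(c^0_w)$. By \eqref{eq:jump} and Lemma \ref{lem:flat}, we have to show that
\begin{equation}\label{eq:goal}
\sum_{\bb'}\ \sum_{\beta:\ \bb'\cup\beta\in\DD(\A)}\sgn\beta(\xi)\ires_{\bb'\cup\beta}\phi_{\bb'}=\sum_{\bb'}\res_\xi\ires_{\bb'}\phi_{\bb'}.
\end{equation}
Lemma \ref{lem:dual} does not apply directly, because of the factors $u_\beta^{-1}$ in $\phi_{\bb'}$.

Write $\bb'=\cc\cup\bb_0$ with $\cc\subset\Phi_V$ and $\bb_0\subset\Phi_H^+$, and let $X\ni\xi$ be the root flat cut out by $\bb_0$. Since $\Phi_V$ comes first in the order, the no-broken-circuit condition splits into the condition $\bb_0\in\DD(\A_X)$ and a condition on $\cc$ that depends only on $X$. We prove \eqref{eq:goal} for each $(\cc,X)$ separately. Put
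\[
\phi=\sum_{\bb_0\in\DD(\A_X)}\ires_{\bb_0}\phi_{\cc\cup\bb_0}\in\KK_X.
\]

\emph{Step 1: $\phi\in\OO_X$.} Split $\delta'$ into cosets $\delta''$ of the coroot lattice of $H_X$, and split the sum over $w$ into cosets of $\WW_{H_X}$. For each piece there is a unique $\nu\in\mathrm{span}(\cc)$ with $\delta''+c^0_w\subset\nu+X^\perp$. The piece contributes to $\phi$ only if $\nu\in\Cone(\cc)$, which happens finitely often. By Lemma \ref{lem:flat}, its contribution is then $R(F_X)$ for the datum $(X,w,\delta'')$ and the weight
\[
(c^0_1-\nu,\ w_2c^0_2,\ \dots,\ w_nc^0_n).
\]
This weight is regular, for otherwise $c^0$ would lie on a second wall. The datum has rank less than $\ell$, and $V_X=0$ because $v\in X$. By Corollary \ref{cor:poly} and Lemma \ref{lem:flat}, the contribution lies in $\OO_X$.

\emph{Step 2: the left side of \eqref{eq:goal} in terms of $\phi$.} Let $\A|_X$ be the arrangement induced on $X$, in which each hyperplane is represented and ordered by the smallest element of $\A$ defining it. As $v\in X$, no hyperplane comes from both $\Phi_V$ and $\Phi_H$. We have $\cc\in\DD((\A|_X)_\xi)$.

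For $\beta\in\Phi_V$, the condition $\bb'\cup\beta\in\DD(\A)$ is equivalent to $\cc\cup\beta\in\DD(\A|_X)$. Summing over $\bb_0$, these terms give $\sgn\beta(\xi)\ires_{\cc\cup\beta}\phi$.

For $\beta\in\Phi_H^+$, let $X'=X\cap\ker\beta$, and let $\beta'\in\A|_X$ represent $X'$. Then $\bb'\cup\beta\in\DD(\A)$ if and only if $\bb_0\cup\beta\in\DD(\A_{X'})$ and $\cc\cup\beta'\in\DD(\A|_X)$. Fix $X'$ and $\bb_0$. By nondegeneracy, the $u_\alpha$ are units of $\KK_{X'}[[X'^\perp]]$, and so are the elements of $\A\setminus\A_{X'}$. We may therefore apply Lemma \ref{lem:dual} over $\KK_{X'}$ to the function $\phi_{\bb'}$, the arrangement $\A_{X'}$ and the line $X\cap X'^\perp$. It turns the sum over $\beta$ into $\ires_{\bb_0}$ followed by the residue along $X'\subset X$. Summing over $\bb_0$, the terms with the given $X'$ yield $\sgn\beta'(\xi)\ires_{\cc\cup\beta'}\phi$.

\emph{Step 3.} By Step 2, the $(\cc,X)$-part of the left side of \eqref{eq:goal} equals
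\[
\sum_{\beta:\ \cc\cup\beta\in\DD(\A|_X)}\sgn\beta(\xi)\ires_{\cc\cup\beta}\phi.
\]
By Step 1, Lemma \ref{lem:dual} applies to $\phi$ and $\A|_X$. The sum is thus $\res_\xi\ires_\cc\phi$, which is the $(\cc,X)$-part of the right side.
\end{proof}

\section{Wall-crossing in master space}\label{sec:master}

We keep the notation of \S\ref{sec:wcres}, with $c^0$ admissible.

\begin{proposition}\label{prop:wcgeo}
We have $\displaystyle I^{c^+}(F)-I^{c^-}(F)=\sum_{\delta'}\res_\xi I_{\delta'}(F_\xi)$.
\end{proposition}

\begin{proof}
Choose a character $s$ of $T$ that vanishes on $\xi^\perp\cap\fa$ and satisfies $s(\Lambda\cap\fa)=\Z$ and $s(\xi)>0$. Then $ds$ is the volume element of the line $\Q\xi$. Let $\NN=E_{p_1}(s)$, a line bundle on $M(c^0)$.

The degenerations within $M(c^0)$ are given by the reductions for which \eqref{eq:stab} is an equality, and these have type $\pm\xi$. A point of $M(c^0)$ is $c^\pm$-unstable exactly when it has such a reduction of type $\mp\xi$. By the Hilbert--Mumford criterion, $M(c^\pm)$ is therefore the semistable locus of $\NN^{\pm1}$ relative to the good moduli space of $M(c^0)$.

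Following \cite{Th}, let the master space $Z\subset\mathbb P(\OO\oplus\NN)$ be the relative semistable locus of the relatively ample line bundle that restricts to $\NN$ and $\NN^{-1}$ on the two sections. Its good moduli space is projective over that of $M(c^0)$ \cite{Al}, hence proper. The stack $Z$ meets the two sections in $M(c^+)$ and $M(c^-)$. The rest of $Z$ lies in the $\C^*$-torsor of $\NN$. There the automorphism groups are finite, by Proposition \ref{prop:moduli} and because $s(\xi)\ne0$. So $Z$ is a proper Deligne--Mumford stack. It is smooth over $M(c^0)$, and inherits a perfect obstruction theory that is equivariant for the fiberwise action of $\C^*$.

The fixed locus consists of $M(c^+)$, $M(c^-)$, and the part of the torsor lying over pairs with a one-dimensional automorphism group. Such a pair is canonically induced from a pair for one of the data $(\Q\xi,w^0,\delta')$. The latter is semistable if and only if the induced pair is, since the canonical destabilizing reduction is invariant under automorphisms. Moreover, a framing for $H$ together with a trivialization of $\NN$ is the same as a framing for $H_\xi$. The third part of the fixed locus is thus the disjoint union of the moduli stacks defining the $I_{\delta'}$. On it, the equivariant parameter is $s(y)$, the fixed part of $\TT$ governs the deformations of $H_\xi$-pairs, and the virtual normal bundle is the part of $\TT$ of nonzero $\xi$-weight.

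The normal bundle of $M(c^\pm)$ is a line bundle of weight $\mp s$. The equivariant integral of $F$ over $[Z]^{\mathrm{vir}}$ has no pole in $s$. Taking the residue at $s=0$ in the virtual localization formula \cite{GrP,AKLPR}, we get
\[
0=-I^{c^+}(F)+I^{c^-}(F)+\sum_{\delta'}\res_\xi I_{\delta'}(F_\xi).\qedhere
\]
\end{proof}

\section{Affine Weyl symmetry and the proof of part I}\label{sec:weyl}

\subsection{The facets of the alcove}
Let $V=0$, and call a root positive if it is positive on $\Delta_1$. Each facet of $\Delta_1$ has an equation $\alpha(c_1)=m$. Here either $\alpha$ is a simple root and $m=0$, or $\alpha$ is the highest root of a simple factor of $H$ and $m=1$.

\begin{lemma}\label{lem:facet}
Let $V=0$ and $n\ge2$, and fix such a facet. There is a regular admissible weight $c'$ such that $I^{c'}(F)=R^{c'}(F)=0$ for every nondegenerate $F$ with
\[
\Psi=e^{\frac m2\partial_{\alpha^\vee}Q(x_1)}\,\Psi_0,\qquad s_\alpha\Psi_0=\Psi_0.
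\]
\end{lemma}

\begin{proof}
The equation of every wall involves $c_2$. So there is a regular weight $c$ with $c_1$ in the interior of the facet and $c_i\in\Delta_i$ for $i\ge2$. Let $c'$ be admissible and close to $c$. Since $c_1=s_\alpha c_1+m\alpha^\vee$, the identities \eqref{eq:sym} give
\[
R^{c_1}(\Psi)=-R^{c_1}\big(e^{m\partial_{\alpha^\vee}Q(x_1)}s_\alpha\Psi\big)=-R^{c_1}(\Psi).
\]
Hence $R^{c'}(F)=R^c(F)=0$.

Let $q$ be a local coordinate at $p_1$. Consider the parahoric subgroup generated by $T[[q]]$ and the root subgroups $U_\beta(q^{\lceil\beta(c_1)\rceil}\C[[q]])$. It contains the Iwahori subgroup of $B_1$, with quotient $\mathbb P^1$. Stability for $c'$ is the same as stability for $c$. The latter depends only on the induced parahoric torsor, because so does the bundle $\widetilde E$ in the proof of Proposition \ref{prop:moduli}. Thus $M(c')$ is a $\mathbb P^1$-bundle over a smooth stack $M'$ of framed parahoric torsors. A connected solvable group acting on $\mathbb P^1$ has a fixed point, so $M'$ also has finite automorphism groups. As $\dim M'<\dim M(c')$, it suffices to show that $F$ is pulled back from $M'$.

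The $s_\alpha$-invariant series in $x_1$ are pulled back, being characteristic classes of the reductive quotient of the parahoric group. Let $U$ be a representation of $H$. The lattice $\bigoplus_\mu q^{\lceil\mu(c_1)\rceil}U_\mu[[q]]$ is stable under the parahoric group. It therefore defines a modification $U'$ of $E(U)$ which descends to $C\times M'$, and
\[
\int_C\ch(U')=\int_C\ch(E(U))-\sum_\mu\lceil\mu(c_1)\rceil\,e^{\mu(x_1)}.
\]
The series $\sum_\mu(\lceil\mu(c_1)\rceil-\mu(c_1))e^\mu$ is $s_\alpha$-invariant, since $(s_\alpha\mu)(c_1)\equiv\mu(c_1)\bmod\Z$. The homogeneous parts of characters span the invariant polynomials. It follows that $-\int_CQ(E)+\partial_{c_1}Q(x_1)$ is pulled back from $M'$. Finally, $c_1-\frac m2\alpha^\vee$ is fixed by $s_\alpha$, so we may replace $\partial_{c_1}$ by $\frac m2\partial_{\alpha^\vee}$ in this statement.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{sec:prooflocal}
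If $\ell=0$, then $H=T$, $V=0$ and $M(c)=J$, and the theorem is \eqref{eq:abel}. Let $\ell>0$. By Propositions \ref{prop:wcres} and \ref{prop:wcgeo}, Lemma \ref{lem:flat} and the induction hypothesis, $I^c(F)$ and $R^c(F)$ have the same wall-crossing terms. The admissible weights form a convex set, so
\[
\Theta=I^c(F)-R^c(F)
\]
does not depend on the regular admissible weight $c$.

\emph{Case $V\ne0$.} Replace $c_1$ by $c_1-Nv$ with $N$ large and generic. The weight stays admissible, and now $(v,\gamma+c_w)<0$ for all $\gamma\in\delta$ and all $w$. Every pair has a reduction of type $v$, so $M(c)$ is empty. The function $(v,\cdot)$ is nonnegative on each $\Cone(\bb)$, so all $\Ber^\delta_\bb(c_w)$ vanish. Hence $\Theta=0$.

\emph{Case $V=0$, $n\ge2$.} Fix $Q$ and regard $\Theta$ as a linear function of $\Psi$. By Lemma \ref{lem:facet} with $m=0$, we have $\Theta(\sigma\Psi)=\sgn(\sigma)\Theta(\Psi)$ for the simple reflections, and hence for all $\sigma\in W_H$. Let $\vartheta$ be the highest root of a simple factor, and put $Y^{\pm1/2}=e^{\pm\frac12\partial_{\vartheta^\vee}Q(x_1)}$. The lemma with $m=1$ gives
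\[
\Theta(Y^{1/2}\Psi)=-\Theta(Y^{1/2}s_\vartheta\Psi)=\Theta(Y^{-1/2}\Psi).
\]
So $\Theta$ vanishes on the ideal generated by $1-Y^{\vartheta^\vee}(x_1)$. By nondegeneracy, this is the ideal generated by $\vartheta(x_1)$. Every $\Psi$ is the sum of an $s_\vartheta$-invariant series and a multiple of $\vartheta(x_1)$, and $\Theta$ kills both. Hence $\Theta=0$.

\emph{Case $V=0$, $n=1$.} Add a second point with a small weight $c_2\in\Delta_2\cap\fa$, and multiply $\Psi$ by $\epsilon_2(x_2)/|W_H|$. Then $M(c_1,c_2)$ is a flag bundle over $M(c_1)$, and $\epsilon_2(x_2)$ is its relative Euler class, so $I$ does not change. Neither does $R$, because $\Ber^\delta_\bb(c_1+w_2c_2)=\Ber^\delta_\bb(c_1)$. The previous case applies. \qed

\subsection{The fixed points}\label{sec:fixed}
We return to the Higgs datum. For a vertex $a$, let $H_a$ be its centralizer, which is connected because $G$ is simply connected. Let $V_a\subset\fg$ be the $t$-eigenspace of $\mathrm{Ad}(a)$. Given $w\in\WW_G$ and a coset $\delta$ of the coroot lattice of $H_a$, we obtain a datum
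\[
(a,w,\delta)=(H_a,\ V_a,\ w_iB_iw_i^{-1}\cap H_a,\ w_iV_i\cap V_a,\ \delta).
\]
It is graded by $v_a$, and it has $\fa=\ft$ and $\A=\A(a)$. The weight $(w_ic_i)_i$ is regular and admissible for it. Let $M_{a,w,\delta}$ be the resulting moduli stack.

\begin{lemma}\label{lem:fixed}
The stack $\HH^t$ is the disjoint union of the $M_{a,w,\delta}$ over all vertices $a$, all $w\in\WW_{H_a}\backslash\WW_G$ and all $\delta$. If $M_{a,w,\delta}$ is not empty, then $(v_a,\gamma+c_w)\le\kappa\,(v_a,v_a)$ for $\gamma\in\delta$.
\end{lemma}

\begin{proof}
Take a point of $\HH^t$. The unipotent part of $\mathbf a$ fixes $\varphi$, so it is trivial by Proposition \ref{prop:moduli}. Hence $\mathbf a$ takes values in a single semisimple conjugacy class. Let $a\in T$ be the image of $\mathbf a(p_1)$ under $B_1\to T$. Then $\mathbf a$ amounts to a reduction of $E$ to $H_a$ such that $\varphi$ takes values in $V_a$ and the flags are fixed by $a$.

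The components of $(G/B_i)^a$ are flag varieties of $H_a$ indexed by $W_{H_a}\backslash W$, and the first flag lies in the component of the identity. The canonical reduction of an unstable Higgs bundle is preserved by $\mathbf a$, so it comes from a reduction of the $H_a$-pair. Thus the two notions of semistability agree. If $a$ were not a vertex, the common kernel of $\A(a)$ would give infinitely many automorphisms. This proves the first claim.

The bound is an inequality of Arakelov--Milnor type (cf. \cite{BCGT}). Write $v=v_a$. If $\varphi=0$, apply \eqref{eq:stab} to $-v$. Otherwise, take Kempf's optimal parabolic for the value of $\varphi$ at the generic point of $C$. It gives a $P_\xi$-reduction with $\varphi\in V_{\xi\ge1}$ and with $(\xi,\xi)$ minimal. In particular, $(\xi,\xi)\le(v,v)$. Let $\eta$ be the vector $\gamma+c_w$ of this reduction.

By \cite[Proposition 1.12]{RR}, there is a homogeneous polynomial of some degree $d>0$ on $V_{\xi=1}$, semi-invariant of weight $d\xi/(\xi,\xi)$ under the Levi subgroup, which does not vanish on the leading component of $\varphi$. On the cover $\widetilde C$, the field $\varphi$ is a holomorphic section of $\widetilde E(\fg)$ twisted by the pull-back of $K(D)$. The polynomial therefore gives a nonzero section of a line bundle of degree $d\,|\Gamma|\big(\kappa-(\xi,\eta)/(\xi,\xi)\big)$. So $(\xi,\eta)\le\kappa(\xi,\xi)$. Applying \eqref{eq:stab} to $\xi-v$, we conclude that $(v,\eta)\le(\xi,\eta)\le\kappa(v,v)$.
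\end{proof}

\subsection{Proof of part I of Theorem \ref{main}}
The stack $M_{a,w,\delta}$ is unobstructed, since its obstruction space is a summand of that of $\HH(c)$. On it, the integrand of \eqref{eq:lef} is an exponential class $F$. Indeed, the Todd class and the denominator are multiplicative classes of the eigen-summands of the class $\TT$ of the Higgs datum, and $\ch_t(\VV)$ contributes to $Q$ the terms of order at least 2 of $\frac k2(x,x)-\tau(ae^x)$.

We compute \eqref{eq:abel} for $F$, writing $z=ae^x$. The Todd class turns each Euler class into a K-theoretic one, so all roots of $G$ enter in the same way. By \eqref{eq:jac}, the factors of the integrand are the following.
\begin{itemize}
\item The class $\VV$ gives $z^{k\gamma+\lambda_w}e^{-\partial_\gamma\tau}\exp\omega\big(k(\cdot,\cdot)-\tau''\big)$.
\item The root part of $-\pi_!E(\fg)$ gives $z^{h\gamma}\prod_{\alpha\in\Phi}(1-z^\alpha)^{1-g}\exp\omega\big(h(\cdot,\cdot)\big)$. Here we combined opposite roots and used $\sum_{\alpha>0}\alpha\otimes\alpha=h(\cdot,\cdot)$ and $\rho(\gamma)\in\Z$.
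\item The class $\pi_!(E(\fg)\otimes K)$ gives
\[
(1-t)^{(1-g)\dim T}\prod_{\alpha\in\Phi}(1-tz^{-\alpha})^{\alpha(\gamma)+1-g}\exp\Big(\frac{tz^{-\alpha}}{1-tz^{-\alpha}}\,\omega(\alpha\otimes\alpha)\Big).
\]
\item The point $p_i$ gives $\prod_{\alpha>0}(1-z^{-w_i\alpha})^{-1}(1-tz^{w_i\alpha})^{-1}$.
\end{itemize}
The factors depending on $\gamma$ multiply to the function $Y^\gamma(z)$ of \S\ref{sec:main}, and the bilinear forms add up to the derivative of $\log Y$. So the integral over $J$ is $\Omega_w(z)Y^\gamma(z)$.

Next we check that $F$ is nondegenerate. For a root $\beta$ of $H_a$, at $\varepsilon=0$ and on $\ker\beta$, we have
\[
-2u_\beta=\kk\,(\beta^\vee,\beta^\vee)+\sum_{\alpha\in\Phi}\alpha(\beta^\vee)^2\frac{tz^{-\alpha}}{1-tz^{-\alpha}}.
\]
The smallest root flat is the germ at $a=\zeta t^{v_a}$ of a component of the center of $H_a$, and this component contains $\zeta$. At $z=\zeta$ the right side is a rational function of $t$ with algebraic coefficients. It has a pole at $t=1$, because $\zeta^\beta=1$ and the coefficients $\alpha(\beta^\vee)^2$ are nonnegative. It is therefore nonzero at our transcendental $t$.

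Now apply Theorem \ref{local} to each $M_{a,w,\delta}$ for which $\delta$ satisfies the bound of Lemma \ref{lem:fixed}; the other stacks are empty. The sum of the $\Ber^\delta_\bb(c_w)$ over these $\delta$ is $\Ber_{a,\bb}(c_w)$, so \eqref{eq:lef} becomes the formula of part I.

The components with $v_a=0$ form the inertia stack of $\PP(c)$. The normal bundle of $\PP(c)$ in $\HH(c)$ is its cotangent bundle. The last statement of part I thus follows from the Riemann--Roch theorem on $\PP(c)$. \qed

\section{The $\rho$-shift and the proof of part II}\label{sec:QR}

We show by a degree count, as in \cite[\S10]{SzT}, that a wall satisfying \eqref{eq:window} does not change $\chi_t$. Write the wall as $(\xi,\gamma+c_w)=0$ with $\xi\in\Lambda$ primitive, and put
\[
m=(\xi,k\gamma+\lambda_w),\qquad\|\xi\|=\sum_{\alpha>0}|\alpha(\xi)|.
\]
By \eqref{eq:lef} and Lemma \ref{lem:fixed}, the jump of $\chi_t$ at a generic point of the wall is the sum, over all vertices $a$, of the terms given by Proposition \ref{prop:wcgeo}.

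A vertex contributes only if the elements of $\A(a)$ that vanish on $\xi$ span $\xi^\perp$. Group these vertices into cosets $\{z=a\sigma^\xi\mid\sigma\in\C^*\}$. Along a coset, the group $(H_z)_\xi$ and the module $(V_z)_\xi$ are constant. Hence the same finitely many moduli stacks $M'$ of lower rank occur in the wall-crossing terms of all its vertices.

Fix one such $M'$. Let $\TT'$ be its deformation class, and let $\TT$ be that of the Higgs datum. The term of $M'$ at a vertex is a fixed constant times the residue, at this vertex, of the rational form
\[
j(\sigma)\frac{d\sigma}\sigma,\qquad j(\sigma)=\int_{[M']^{\mathrm{vir}}}\frac{\ch_t(\LL(k;\lambda))\,\Td(\TT')}{\ch_t\big(\Lambda_{-1}(\TT-\TT')^*\big)},
\]
where the eigenvalues in $\ch_t$ are computed for the automorphism $z=a\sigma^\xi$. The only poles of $j$ in $\C^*$ are at the vertices.

The numerator depends on $\sigma$ through the factor $\sigma^m$. Each root of $G$ contributes $2g-2+n=\kappa$ to the rank of $\TT$. Therefore
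\[
j(\sigma)=O\big(\sigma^{m-\kappa\|\xi\|}\big)\ \text{ as }\sigma\to\infty,\qquad j(\sigma)=O\big(\sigma^{m+\kappa\|\xi\|}\big)\ \text{ as }\sigma\to0.
\]
If $|m|<\kappa\|\xi\|$, the form is regular at $0$ and $\infty$, so its residues at the vertices add up to zero. This proves the first statement of part II.

For the second, let $g\ge1$ and $k>0$, and consider a wall separating two chambers of the stated kind. Put $\widehat m=(\xi,\kk\gamma+\lala_w)$. Then $m\widehat m\le0$, so $|m|\le|\widehat m-m|$. Choose an admissible weight $c^0$ on the wall, so that $(\xi,\gamma)=-(\xi,c^0_w)$. Then
\[
\widehat m-m=\sum_i(w_i^{-1}\xi,\ \rho-hc^0_i)=\sum_i\sum_{\alpha>0}\alpha(w_i^{-1}\xi)\Big(\frac12-\alpha(c^0_i)\Big).
\]
Since $0<\alpha(c_i^0)<1$, we obtain $|m|<\frac n2\|\xi\|\le\kappa\|\xi\|$, which is \eqref{eq:window}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
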